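# A short proof of the Yao–Zlatoš mixing theorem, with the optimal rate and no-slip walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every bounded mean-zero function on the square can be mixed exponentially fast, with absolute constants, by a Lipschitz incompressible flow that vanishes on the boundary. This statement contains the mixing theorem of Yao and Zlatoš for all exponents and all three boundary conditions, and it removes the losses in their bounds. The proof is self-contained and rests on two elementary lemmas.

## 1. The result

Let $Q=(0,1)^2$. Given a divergence-free field $u$, let $\rho(t)$ solve
$$\partial_t\rho+u\cdot\nabla\rho=0,\qquad \rho(0)=\rho_0 .$$
For $\kappa,\varepsilon\in(0,\frac12]$, a mean-zero $f\in L^\infty(Q)$ is *$\kappa$-mixed to scale $\varepsilon$* if
$$\Big|\int_A f\Big|\le\kappa\,|A|\,\|f\|_\infty\qquad\text{for every } A=B(x,\varepsilon)\cap Q,\ x\in Q .$$

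### Previous results

Put $\Lambda=|\log(\kappa\varepsilon)|$ and $p_*=\frac{3+\sqrt5}{2}$. Yao and Zlatoš [YZ, Theorems 1.1–1.3] proved that every mean-zero $\rho_0\in L^\infty(Q)$ can be $\kappa$-mixed to scale $\varepsilon$ by a flow with $\sup_t\|\nabla u(t)\|_p\le1$. For no-flow or periodic boundary conditions their times are as follows.

| Exponent | Time | Flow independent of |
|---|---|---|
| $1\le p<p_*$ | $C_p\Lambda$ | $\kappa$ and $\varepsilon$ |
| $p=p_*$ | $C_p\Lambda(\log(\Lambda/\kappa))^{1/p}$ | $\varepsilon$ |
| $p_*<p\le\infty$ | $C_p\kappa^{-\nu_p}\Lambda^{1+\nu_p}$, with $\nu_p=\frac{p^2-3p+1}{3p^2-p}$ | $\varepsilon$, at the cost of a factor $\log\Lambda$ |

For the no-slip condition, $C_p\kappa^{-1+1/p}$ is added when $p<\infty$. When $p=\infty$ the time is $C\kappa^{-1}\Lambda^2$, multiplied by $(\log\Lambda)^2$ for a flow independent of $\varepsilon$. For $p>1$ and fixed $\kappa$, the order $|\log\varepsilon|$ cannot be improved [CD]. Yao and Zlatoš asked whether $p_*$ is really critical.

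Two other constructions on the square restrict the data. Alberti, Crippa and Mazzucato [ACM] obtain exponential mixing by Lipschitz flows for special data. Elgindi and Zlatoš [EZ] obtain it for $p<p_*$ with a single flow, for data with some Sobolev regularity.

More is known when there is no boundary. Exponential mixers on the torus are constructed in [BBP, BCG, ELM]. Averaged estimates for rough data appear in [BFP, DD, BC], and in [CDG] for white-in-time velocities on $\mathbb R^d$. In particular, the periodic case with the optimal rate can be deduced from [BC, Theorem A]. These results do not cover domains with walls.

### What is proved here

Write $H^{-1}$ for the dual of $H^1(Q)$.

**Theorem.** *There are absolute constants $C,c>0$ with the following property. For every mean-zero $\rho_0\in L^\infty(Q)$ there is a divergence-free field $u$, Lipschitz on $\overline Q$ and piecewise constant in time, with*
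$$u=0\ \text{ on }\partial Q,\qquad \sup_t\|\nabla u(t)\|_\infty\le1,$$
*such that:*

*(a) $\|\rho(t)\|_{H^{-1}}\le Ce^{-ct}\|\rho_0\|_2$ for all $t\ge0$;*

*(b) for all $\kappa,\varepsilon\in(0,\frac12]$ and all $t\ge C|\log(\kappa\varepsilon)|$, the function $\rho(t)$ is $\kappa$-mixed to scale $\varepsilon$.*

This implies every case of [YZ, Theorems 1.1–1.3]. Indeed, $\|\nabla u\|_p\le\|\nabla u\|_\infty$, and a field vanishing on $\partial Q$ satisfies all three boundary conditions. Our field does not depend on $p$, $\kappa$ or $\varepsilon$. Finally, every time listed above is at least a constant multiple of $\Lambda$. The separate results of [YZ] on un-mixing and on fractional Sobolev constraints are not considered here.

The proof is new. To my knowledge, the bound is also new for no-flow walls when $p\ge p_*$, and for no-slip walls when $p>1$. In particular, $p_*$ is not critical. The theorem does not conflict with the slow mixing of smooth no-slip flows [M], since our field is only Lipschitz up to the wall.

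### Method and credit

We stir with independent random eddies whose size is proportional to their distance from the wall. One step randomizes a pair of particles on the scale of its distance from the walls and the diagonal (Lemma 1). On a convex domain, randomization on this scale forces a spectral gap (Lemma 2 and Section 4). The unordered pairs of points of $Q$ form, up to a null set, a convex domain in $\mathbb R^4$. Thus walls, corners and small separations are all handled by one estimate.

The argument needs no stream functions with prescribed periods, as in [YZ, EZ], and no Lyapunov exponents or Harris theorem, as in [BBP, BCG]. There are no separate cases for different exponents or boundary conditions.

Deducing mixing from the two-point motion is an idea from [DKK, BBP, BCG]. Combining the overlap of one-step laws with a geometric inequality is a standard method for random walks in convex bodies [LS]; see [NRS] for walks on Whitney cubes. Lemma 2 is a relative of the weighted Poincaré inequality of [BS], with a pointwise hypothesis in the style of [H].

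## 2. The random flow

**One eddy.** Let $G$ be the Lie group of affine maps of $\mathbb R^2$ with determinant $1$. Its Lie algebra consists of the divergence-free affine fields. These are the fields $\nabla^\perp q$, where $q$ is a polynomial of degree at most two with $q(0)=0$.

The exponential map is a local diffeomorphism at $0$. So each $\gamma$ in a small, relatively compact, open neighbourhood $U$ of the identity is the time-one map of a small field $\nabla^\perp q_\gamma$, depending continuously on $\gamma$. Take $U$ so small that the trajectories of these fields starting in $B(0,2)$ stay in $B(0,3)$ up to time one.

Fix $\chi\in C_c^\infty(B(0,4))$ with $\chi=1$ on $B(0,3)$, and set
$$w_\gamma=\nabla^\perp(\chi q_\gamma),\qquad\gamma\in U .$$
These fields are divergence-free, supported in $B(0,4)$ and uniformly bounded in $C^1$. *The time-one map of $w_\gamma$ equals $\gamma$ on $B(0,2)$.*

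Let $\mu$ be right Haar measure on $G$, normalized by $\mu(U)=1$.

**The discs.** Put $d(x)=\operatorname{dist}(x,\mathbb R^2\setminus Q)$. Let $\mathcal D$ be the family of all discs
$$D=B(o,4h),\qquad h\in2^{\mathbb Z},\quad o\in h\mathbb Z^2,\quad 5h\le d(o)\le250h .$$
Call $B(o,2h)$ the *core* of $D$, and $(x-o)/h$ its *local coordinate*. The family has two properties.

* **(D1)** On $D$ we have $h\le d\le254h$. Hence intersecting discs have comparable radii, and each disc meets at most $N$ members of $\mathcal D$, itself included, for an absolute constant $N$.
* **(D2)** If $h\in2^{\mathbb Z}$ and $6h\le d(x)\le240h$, then $\mathcal D$ contains a disc $B(o,4h)$ with $|x-o|\le\frac34h$. To see this, take for $o$ a point of $h\mathbb Z^2$ nearest to $x$.

**The field.** For each $D=B(o,4h)\in\mathcal D$, choose a fair coin $\eta_D\in\{0,1\}$ and an element $\gamma_D$ with law $\mu|_U$, all independently. Define
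$$v(x)=\sum_{D\in\mathcal D}\eta_D\,h\,w_{\gamma_D}\Big(\frac{x-o}{h}\Big).$$
By (D1), the sum is locally finite in $Q$, and every realization satisfies
$$|v|\le Ld,\qquad|\nabla v|\le L$$
for an absolute constant $L$. So $v$ is smooth and divergence-free in $Q$, Lipschitz on $\overline Q$, and zero on $\partial Q$.

The time-one map $\Phi$ of $v$ is a random area-preserving diffeomorphism of $Q$. For $a=(x,y)\in Q\times Q$, write
$$\Phi a=(\Phi x,\Phi y),\qquad r(a)=\min\{d(x),\,d(y),\,|x-y|\}.$$

**Lemma 1 (overlap).** *There are absolute constants $\delta,\alpha\in(0,1)$ such that the following holds. If $r(a)>0$ and $|a-a'|\le\delta r(a)$, then the laws of $\Phi a$ and $\Phi a'$ dominate a common positive measure of mass at least $\alpha$.*

*Proof.* Fix an open neighbourhood $V$ of the identity in $G$ with $VV^{-1}\subset U$. Write $a=(x,y)$ and $a'=(x',y')$. By symmetry, assume $d(y)\le d(x)$. We first show that, if $\delta$ is small, $a$ can be moved to $a'$ by elements of $V$ acting in one disc or in two disjoint discs.

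*Case 1: $|x-y|\le d(x)/12$.* Apply (D2) at $x$ with $h\in[d(x)/12,\,d(x)/6]$. Since $|x-y|\le h$, the core of the resulting disc contains $x,y,x',y'$ when $\delta<\frac14$.

Work in its local coordinate, and rotate the axes so that $y-x=\ell(1,0)$ with $\ell>0$. Then $y'-x'=\ell(b_1,b_2)$, where $|(b_1,b_2)-(1,0)|\le2\delta$. The map
$$\beta(z)=x'+\begin{pmatrix}b_1&0\\ b_2&1/b_1\end{pmatrix}(z-x)$$
belongs to $G$ and sends $x$ to $x'$ and $y$ to $y'$. In these coordinates $|x|\le1$ and $|x-x'|\le\delta$. So $\beta$ is within $O(\delta)$ of the identity, and $\beta\in V$ for small $\delta$.

*Case 2: $|x-y|>d(x)/12$.* Apply (D2) at $x$ with $h_1\in[d(x)/240,\,d(x)/120]$, and at $y$ with $h_2\in[d(y)/240,\,d(y)/120]$. The two discs lie within distance $d(x)/24$ of $x$ and of $y$ respectively, so they are disjoint.

In the respective local coordinates, the translations $\beta_1:x\mapsto x'$ and $\beta_2:y\mapsto y'$ have length at most $240\delta$. For small $\delta$ they belong to $V$, the first core contains $x,x'$, and the second contains $y,y'$. Put $\beta=(\beta_1,\beta_2)$.

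*Conclusion.* We have selected $k\in\{1,2\}$ disjoint discs and an element $\beta\in V^k$ with $a'=\beta\cdot a$. Here $G^k$ acts on each of the two points through the local coordinate of its selected disc.

Consider the event that $\eta_D=1$ for the selected discs and $\eta_D=0$ for every other disc meeting them. It has probability at least $4^{-N}$. It is independent of the tuple $\gamma\in U^k$ attached to the selected discs. On this event,
$$\Phi a=\gamma\cdot a,\qquad\Phi a'=(\gamma\beta)\cdot a .$$
By right invariance, the laws of $\gamma$ and $\gamma\beta$ are the restrictions of $\mu^{\otimes k}$ to $U^k$ and to $U^k\beta$. Both sets contain $V^k$. Hence the laws of $\Phi a$ and $\Phi a'$ both dominate the image of $4^{-N}\mu^{\otimes k}|_{V^k}$ under $\gamma\mapsto\gamma\cdot a$. Take $\alpha=4^{-N}\mu(V)^2$. ∎

## 3. A Poincaré inequality

**Lemma 2.** *Let $\Omega\subset\mathbb R^4$ be a bounded convex domain and let $\delta\in(0,1)$. Let $f$ and $g\ge0$ be bounded Borel functions on $\Omega$ such that $\int_\Omega f=0$ and*
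$$|f(a)-f(a')|\le g(a)+g(a')\qquad\text{whenever }|a-a'|\le\delta\operatorname{dist}(a,\partial\Omega).\tag{1}$$
*Then $\|f\|_{L^2(\Omega)}\le C(\Omega,\delta)\|g\|_{L^2(\Omega)}$.*

*Proof.* We compare $f$ with $f\circ S$, where $S$ moves points slightly inward and expands volume. Unmarked norms are in $L^2(\Omega)$.

Translate so that $B(0,r_0)\subset\Omega\subset B(0,R_0)$. Write points as $a=s\omega$ with $0\le s<1$ and $\omega\in\partial\Omega$. By convexity,
$$\operatorname{dist}(s\omega,\partial\Omega)\ge r_0(1-s).$$
Put $\sigma=\delta r_0/(8R_0)\le\frac18$ and $K=\{s\le\sigma\}$. Define $S:\Omega\setminus K\to\Omega$ by
$$S(s\omega)=\tilde s\omega,\qquad \tilde s=\Big(\frac{s^4-\sigma^4}{1-\sigma^4}\Big)^{1/4}\le s .$$
In these polar coordinates, Lebesgue measure is the product of $d(s^4)$ and a measure on $\partial\Omega$. Therefore
$$\|\varphi\circ S\|_{L^2(\Omega\setminus K)}=\lambda\|\varphi\|\quad\text{for all }\varphi\in L^2(\Omega),\qquad\lambda=\sqrt{1-\sigma^4}<1.\tag{2}$$
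For $s>\sigma$ we have
$$\sigma^3(s-\tilde s)\le s^4-\tilde s^4=\frac{\sigma^4(1-s^4)}{1-\sigma^4}\le8\sigma^4(1-s).$$
Thus $|a-Sa|\le8\sigma R_0(1-s)=\delta r_0(1-s)$, and (1) applies to $a$ and $Sa$. It also applies to any two points of $K$, because $2\sigma R_0\le\delta r_0(1-\sigma)$.

Choose $a_0\in K$ at which $g^2$ is at most its average over $K$, and put $f_0=f-f(a_0)$. On $K$ we have $|f_0|\le g+g(a_0)$, so
$$\|f_0\|_{L^2(K)}\le2\|g\|.$$
On $\Omega\setminus K$ we have $|f_0|\le|f_0\circ S|+g+g\circ S$, so (2) gives
$$\|f_0\|_{L^2(\Omega\setminus K)}\le\lambda\|f_0\|+2\|g\|.$$
Adding these, $\|f_0\|\le4\|g\|/(1-\lambda)$. Finally, $\|f\|\le\|f_0\|$ because $f$ has mean zero. ∎

## 4. Proof of the theorem

**Step 1: a spectral gap.** Let $F$ be a bounded Borel function on $Q\times Q$ with mean zero and $F(x,y)=F(y,x)$. Define
$$PF(a)=\mathbb E\,F(\Phi a),\qquad g(a)=\big(\mathbb E\,|F(\Phi a)-PF(a)|^2\big)^{1/2}.$$
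Both functions are bounded and symmetric. Since $\Phi$ preserves area, $PF$ has mean zero and
$$\|g\|_2^2=\|F\|_2^2-\|PF\|_2^2 .\tag{3}$$

Let $a,a'$ be as in Lemma 1, and let $\nu$ be the common measure. The triangle inequality in $L^2(\nu)$ gives
$$\sqrt\alpha\,|PF(a)-PF(a')|\le\|F-PF(a)\|_{L^2(\nu)}+\|F-PF(a')\|_{L^2(\nu)}\le g(a)+g(a').$$

Now take the convex domain
$$\Omega=\{(x,y)\in Q\times Q:\ x_1<y_1\}.$$
On it, $\operatorname{dist}(a,\partial\Omega)\le r(a)$, since moving either point to $\partial Q$ or onto the other point takes us out of $\Omega$. So $f=\sqrt\alpha\,PF$ and $g$ satisfy (1).

The integral of a symmetric function over $\Omega$ is half its integral over $Q\times Q$. In particular $\int_\Omega f=0$. Lemma 2 and (3) therefore give
$$\|PF\|_2^2\le M\big(\|F\|_2^2-\|PF\|_2^2\big)$$
with an absolute constant $M$. Equivalently,
$$\|PF\|_2\le\theta\|F\|_2,\qquad\theta=\sqrt{M/(M+1)}<1.\tag{4}$$

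**Step 2: choice of the flow, and (a).** We may assume $\|\rho_0\|_2=1$. Use independent copies of $v$ on the time intervals $[n-1,n)$, and let $X_n$ be the flow map from time $0$ to time $n$. Then $\rho(n)=\rho_0\circ X_n^{-1}$. By independence, $\mathbb E\,F(X_nx,X_ny)=P^nF(x,y)$.

For $j\in\mathbb N_0^2$, let $e_j$ be the $L^2$-normalized multiple of $\cos(\pi j_1x_1)\cos(\pi j_2x_2)$, and put $m_j=1+\pi^2|j|^2$. These functions form an orthonormal basis of $L^2(Q)$, and
$$\|f\|_{H^{-1}}^2=\sum_jm_j^{-1}\langle f,e_j\rangle^2 .$$
We have $\langle\rho(n),e_0\rangle=0$. For $j\ne0$, iterate (4) starting from $F_j(x,y)=e_j(x)e_j(y)$. By Cauchy–Schwarz,
$$\mathbb E\,\langle\rho(n),e_j\rangle^2=\iint\rho_0(x)\rho_0(y)\,P^nF_j(x,y)\,dx\,dy\le\|P^nF_j\|_2\le\theta^n .$$
Consequently
$$\mathbb E\sum_{n\ge0}\theta^{-n/2}\sum_jm_j^{-2}\langle\rho(n),e_j\rangle^2\le\sum_{n\ge0}\theta^{n/2}\sum_jm_j^{-2}=:C_0<\infty .$$
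Fix a realization for which the double sum on the left is at most $C_0$. Since $\|\rho(n)\|_2=1$, Cauchy–Schwarz gives
$$\|\rho(n)\|_{H^{-1}}^4\le\sum_jm_j^{-2}\langle\rho(n),e_j\rangle^2\le C_0\,\theta^{n/2}\qquad\text{for every }n .$$

For $t\in[n,n+1]$, the flow map $Y$ from time $n$ to time $t$ preserves area and has Lipschitz constant at most $e^L$. Hence $\|\varphi\circ Y\|_{H^1}\le e^L\|\varphi\|_{H^1}$. Since $\langle\rho(t),\varphi\rangle=\langle\rho(n),\varphi\circ Y\rangle$, we get
$$\|\rho(t)\|_{H^{-1}}\le e^L\|\rho(n)\|_{H^{-1}} .$$
Finally, replace the field $u(x,t)$ by $L^{-1}u(x,t/L)$. This makes $\|\nabla u\|_\infty\le1$ and proves (a).

**Step 3: (a) implies (b).** Let $A=B(x,\varepsilon)\cap Q$ with $x\in Q$, so that $|A|\ge\pi\varepsilon^2/4$. Put $\ell=\kappa\varepsilon/24$. Let $\varphi$ equal $1$ on $B(x,\varepsilon)$, vanish outside $B(x,\varepsilon+\ell)$, and be linear in the radius in between.

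Then $\|\varphi\|_{H^1(Q)}\le2/\ell$, and the annulus has area at most $3\pi\varepsilon\ell\le\kappa|A|/2$. Since $\|\rho_0\|_2\le\|\rho_0\|_\infty=\|\rho(t)\|_\infty$, part (a) gives
$$\Big|\int_A\rho(t)\Big|\le\Big(\frac{48\,Ce^{-ct}}{\kappa\varepsilon}+\frac{\kappa|A|}{2}\Big)\|\rho(t)\|_\infty .$$
The first term in parentheses is at most $\kappa|A|/2$ once $e^{-ct}\le\pi\kappa^2\varepsilon^3/(384\,C)$. Because $\kappa\varepsilon\le\frac14$, this holds for all $t\ge C'|\log(\kappa\varepsilon)|$, with an absolute constant $C'$. Enlarging $C$ completes the proof. ∎

## References

[ACM] G. Alberti, G. Crippa, A. L. Mazzucato, *Exponential self-similar mixing by incompressible flows*, J. Amer. Math. Soc. 32 (2019).

[BBP] J. Bedrossian, A. Blumenthal, S. Punshon-Smith, *Almost-sure exponential mixing of passive scalars by the stochastic Navier–Stokes equations*, Ann. Probab. 50 (2022).

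[BC] A. Blumenthal, W. Cooperman, *Sparse power spectrum for passive scalars under Pierrehumbert flow*, arXiv:2610.31241.

[BCG] A. Blumenthal, M. Coti Zelati, R. S. Gvalani, *Exponential mixing for random dynamical systems and an example of Pierrehumbert*, Ann. Probab. 51 (2023).

[BFP] J. Bedrossian, P. Flynn, S. Punshon-Smith, *Negative regularity mixing for random volume preserving diffeomorphisms*, arXiv:2410.19251.

[BS] H. P. Boas, E. J. Straube, *Integral inequalities of Hardy and Poincaré type*, Proc. Amer. Math. Soc. 103 (1988).

[CD] G. Crippa, C. De Lellis, *Estimates and regularity results for the DiPerna–Lions flow*, J. Reine Angew. Math. 616 (2008).

[CDG] M. Coti Zelati, T. D. Drivas, R. S. Gvalani, *Statistically self-similar mixing by Gaussian random fields*, arXiv:2309.15744.

[DD] J. DeWitt, D. Dolgopyat, *Conservative coexpanding on average diffeomorphisms*, arXiv:2503.06855.

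[DKK] D. Dolgopyat, V. Kaloshin, L. Koralov, *Sample path properties of the stochastic flows*, Ann. Probab. 32 (2004).

[ELM] T. M. Elgindi, K. Liss, J. C. Mattingly, *Optimal enhanced dissipation and mixing for a time-periodic, Lipschitz velocity field on $\mathbb T^2$*, arXiv:2304.05374.

[EZ] T. M. Elgindi, A. Zlatoš, *Universal mixers in all dimensions*, Adv. Math. 356 (2019).

[H] P. Hajłasz, *Sobolev spaces on an arbitrary metric space*, Potential Anal. 5 (1996).

[LS] L. Lovász, M. Simonovits, *Random walks in a convex body and an improved volume algorithm*, Random Structures Algorithms 4 (1993).

[M] R. S. MacKay, *A steady mixing flow with no-slip boundaries*, in Chaos, Complexity and Transport, World Scientific, 2008.

[NRS] H. Narayanan, A. Rajaraman, P. Srivastava, *Sampling from convex sets with a cold start using multiscale decompositions*, arXiv:2211.04439.

[YZ] Y. Yao, A. Zlatoš, *Mixing and un-mixing by incompressible flows*, J. Eur. Math. Soc. 19 (2017), 1911–1948; arXiv:1407.4163. "Theorems 1.1–1.3" refers here to the three mixing theorems of its introduction (no-flow, periodic and no-slip), following the labels in the arXiv source.
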